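\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\bodd}{b_{\mathrm{odd}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Isom}{Isom}

\title[The Hopf conjecture with symmetry for $\Ric_2>0$]{The Hopf conjecture with symmetry: the optimal rank for positive second intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed, even-dimensional manifold with positive second intermediate Ricci curvature and an effective isometric action of a five-dimensional torus has positive Euler characteristic. The rank five is optimal. The best previous result required rank nine and dimension divisible by four. For positive sectional curvature, where only rank two is undecided, we restrict the isotropy weights of a possible counterexample and show that it has dimension at least $24$.
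\end{abstract}
\maketitle

Hopf conjectured in the 1930s that positive sectional curvature forces a closed, even-dimensional manifold to have positive Euler characteristic. Counterexamples have recently been announced (see \cite{GFL,Wulle}). On the other hand, work in the Grove symmetry program shows that the conclusion holds as soon as the isometry group is large enough. The problem is now to find exactly how much symmetry and how much curvature are needed.

Kennard \cite{Kennard} proved that $\chi(M^n)>0$ if $M$ has positive sectional curvature, $n\equiv 0\bmod 4$, and a torus of rank at least $2\log_2 n$ acts effectively by isometries. We weaken all three assumptions. A manifold of dimension greater than $k$ has \emph{positive $k$-th intermediate Ricci curvature}, written $\Ric_k>0$, if $\sum_{i=1}^k\sec(v,e_i)>0$ for all orthonormal vectors $v,e_1,\dots,e_k$. Thus $\Ric_1>0$ means positive sectional curvature, while $\Ric_2>0$ allows some planes of negative curvature.

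\begin{theorem}\label{main}
Let $M$ be a closed, even-dimensional Riemannian manifold with $\Ric_2>0$. If $T^5$ acts effectively by isometries on $M$, then $\chi(M)>0$.

More precisely, the action has a fixed point, and if $M$ is orientable, then every component of the fixed-point set has vanishing odd Betti numbers.
\end{theorem}

The rank cannot be lowered, since $S^7\times S^7$ carries a metric with $\Ric_2>0$ whose isometry group has rank four (see \cite{DDGR} and the discussion in \cite{DKK}).

Kennard's theorem has previously been improved in two directions. For $\Ric_2>0$ and dimension divisible by four, Kennard, Mouill\'e and Nienhaus \cite{KMN} proved that rank ten suffices, and Douthitt, Kennard and Komissar \cite{DKK} lowered this to nine. The latter authors conjectured that rank seven suffices in all even dimensions, and asked whether six or five might be enough. Theorem \ref{main} proves the conjecture and answers the question.

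For positive sectional curvature, the rank was lowered in all even dimensions to five by Kennard, Wiemeler and Wilking \cite{KWW}, to four by Nienhaus \cite{Nienhaus}, and to three by Nienhaus and Wulle \cite{NW}. The examples in \cite{Wulle} have circle symmetry, so only rank two is undecided. We do not settle this case, but a short addition to the argument of \cite{NW} gives the following.

\begin{theorem}\label{ranktwo}
Let $T^2$ act effectively by isometries on a closed, orientable, even-dimensional manifold $M$ with positive sectional curvature. If a fixed-point component $F$ has a nonzero odd Betti number, then the isotropy representation at $F$ contains weights $\alpha$, $\beta$ and $\alpha+\beta$, each with multiplicity at least three, where $\alpha$ and $\beta$ are linearly independent.

In particular, $\chi(M)>0$ if $\dim M\leq 22$, and this holds for non-orientable $M$ as well.
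\end{theorem}

To our knowledge, the earlier results for rank two (see \cite{RS,SW}) stop at dimension $20$.

\smallskip
The curvature enters mainly through Wilking's connectedness theorem \cite{Wilking}. As in \cite{NW}, we use the Sylvester--Gallai theorem to write a fixed-point component as a transverse intersection, lift its cohomology classes equivariantly, and show by Frankel's theorem that a first Pontryagin class is not a zero divisor at the other fixed-point components. These ideas are due to Nienhaus and Wulle, and Lemmas \ref{other} and \ref{unit} are adapted from their paper.

Three difficulties arise when one assumes only $\Ric_2>0$. The connectedness theorem loses one degree, fixed-point components can be surfaces of positive genus, and Berger's fixed-point theorem fails. We handle the first two by showing that any odd cohomology is detected on fixed surfaces, and then that one more circle of symmetry makes this impossible.

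The third difficulty is the one that determines the optimal rank. Having no fixed point is a property that passes to invariant submanifolds. The removal of finite isotropy groups, which is carried out near one fixed-point component in \cite{KWW}, can therefore be done on the whole manifold. We then choose a fixed-point component of a two-torus of least dimension and construct on it an equivariant class of degree two which contradicts the localization formula.

\smallskip
Section \ref{SECstrata} fixes notation and recalls the tools. Section \ref{SECsplit} studies odd cohomology, and Section \ref{SECfixed} produces a fixed point. Theorems \ref{main} and \ref{ranktwo} are proved in Sections \ref{SECmain} and \ref{SECtwo}. Section \ref{SEClast} gives a corollary and explains why our method stops in dimension $24$ for rank two.

\bigskip
\section{Strata and equivariant cohomology}\label{SECstrata}

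Manifolds are connected, actions are isometric, and cohomology has real coefficients. We write $\bodd$ for the sum of the odd Betti numbers. If $\Ric_2>0$, then every closed, totally geodesic submanifold of dimension at least three again has $\Ric_2>0$. By the Bonnet--Myers theorem, it has finite fundamental group, and so $b_1=0$.

We use the following for $k=1$ and $k=2$ (see \cite[Theorem 2.1 and Remark 2.4]{Wilking}, and also \cite{Mouille,KM}).

\begin{theorem}[Connectedness Theorem]\label{conn}
Let $P^n$ be a closed manifold with $\Ric_k>0$.
\begin{enumerate}
\item If $N^{n-c}$ is a fixed-point component of a nontrivial circle action on $P$, then $N\into P$ is $(n-2c+3-k)$-connected.
\item Let $N_1$ and $N_2$ be closed, embedded, totally geodesic submanifolds with $\dim N_1\leq \dim N_2$. If $h=\dim N_1+\dim N_2-n+1-k\geq 0$, then $N_1\cap N_2$ is nonempty and $N_1\cap N_2\into N_1$ is $h$-connected. In particular, $N_1\cap N_2$ is connected if $h\geq1$.
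\end{enumerate}
\end{theorem}

Let a torus $T$ with Lie algebra $\ft$ act effectively on a closed, orientable, even-dimensional manifold $M$.

\begin{definition}
A \emph{stratum} is a component $P$ of the fixed-point set of a subtorus of $T$. We write $T_P$ for the largest subtorus fixing $P$ pointwise and $\ft_P$ for its Lie algebra. The \emph{depth} of $P$ is $\dim\ft_P$. A \emph{direction} of $P$ is a line in $\ft_P^*$ spanned by a weight of $T_P$ on the normal space of $P$. We call $P$ \emph{split} if some plane in $\ft_P^*$ contains exactly two directions.
\end{definition}

There are finitely many strata. Each is $T$-invariant, totally geodesic, orientable, and of even dimension. If $P\subseteq Q$ are strata, then the weights on the normal space of $P$ in $Q$ span the annihilator of $\ft_Q$ in $\ft_P^*$. Conversely, a subspace $\Pi\subseteq\ft_P^*$ spanned by weights determines a stratum $P(\Pi)\supseteq P$ whose algebra is the annihilator of $\Pi$. Along $P$, its tangent space is the sum of $TP$ and the weight spaces with weight in $\Pi$. In particular, a stratum of depth $d\geq1$ lies in a stratum of depth $d-1$ and larger dimension.

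The Sylvester--Gallai theorem says that a finite, non-collinear subset of a real projective space meets some line in exactly two points. Applied to the directions of a stratum, it gives:
\begin{equation}\label{SG}
\text{Every stratum of depth at least three is split.}
\end{equation}

We will use the following standard facts about a closed, oriented $T$-manifold $P$.
\begin{itemize}
\item[(E1)] $\chi(P^T)=\chi(P)$ and $\bodd(P^T)\leq\bodd(P)$ (see \cite{Kobayashi,Conner}).
\item[(E2)] If $F\into P$ is an $h$-connected inclusion of an invariant submanifold, then $H^i_T(P)\to H^i_T(F)$ is bijective for $i<h$ and injective for $i=h$.
\item[(E3)] If $b_1(P)=0$, then $H^2_T(P)\to H^2(P)$ is surjective.
\item[(E4)] If a nonzero class in $H^{\dim P}(P)$ lifts to $H_T^*(P)$, then $P^T\neq\emptyset$.
\end{itemize}
Facts (E2) and (E3) follow from the Borel fibration, and (E4) follows from the localization formula \cite{AB}. For a circle $S$ we write $H^*(BS)=\R[u]$, so that $H_S^*(C)=H^*(C)[u]$ if $S$ acts trivially on $C$.

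\begin{lemma}\label{other}
Let a circle $S$ act nontrivially on a closed, oriented manifold $N$, and let $F^f$ be a component of $N^S$. Suppose $\eta\in H^f_S(N)$ restricts to a nonzero element of $H^f(F)\subseteq H^*(F)[u]$. Then $\eta|_C\neq0$ for some component $C\neq F$ of $N^S$.
\end{lemma}

\begin{proof}
Since $f<\dim N$, the localization formula gives
\[0=\int_N\eta=\sum_C\int_C\frac{\eta|_C}{e_C},\]
where $C$ runs over the components of $N^S$ and $e_C$ is the equivariant Euler class of the normal bundle. The term with $C=F$ is a nonzero multiple of a power of $u$, so some other term is nonzero.
\end{proof}

\bigskip
\section{Odd cohomology of split strata}\label{SECsplit}

The goal of this section is the following result.

\begin{proposition}\label{splitprop}
Let a torus $T$ act effectively on a closed, orientable, even-dimensional manifold with $\Ric_2>0$. Let $F$ be a split stratum of dimension $f\geq4$.
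\begin{enumerate}
\item $T$ has a fixed point in $F$.
\item If $f\geq8$ and $T$ acts nontrivially on $F$, then $\bodd(F)=0$.
\end{enumerate}
\end{proposition}

If $\bodd(F)=0$, then $\chi(F)>0$ and both statements hold. We assume for the rest of the section that $\bodd(F)\neq0$. Put $A=H^*(F)$. Since $A^1=A^{f-1}=0$, we have $f\geq6$.

Choose a plane $\Pi\subseteq\ft_F^*$ containing exactly two directions, and put $Q=F(\Pi)$. The two directions determine strata $N,N'\subseteq Q$, which we label so that
\[\dim N=f+2a,\qquad \dim N'=f+2b,\qquad \dim Q=f+2a+2b,\qquad 1\leq a\leq b.\]
By Theorem \ref{conn}(2) applied in $Q$, the inclusion $N\cap N'\into N$ is $(f-1)$-connected. The intersection is thus connected, and it is fixed by $T_NT_{N'}=T_F$. Hence $N\cap N'=F$.

Choose a circle $S\subseteq T_{N'}$ which is not contained in $T_Q$. Then $N'$ is a component of $Q^S$, and $F$ is a component of $N^S$. By (E2),
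\begin{equation}\label{range}
H_S^i(N)\to H^i_S(F)\quad\text{is bijective for $i\leq f-2$ and injective for $i=f-1$.}
\end{equation}
For $x\in A^i\subseteq A[u]$ with $i\leq f-2$, let $\bar x\in H_S^i(N)$ be its preimage. In this section, $C$ always denotes a component of $N^S$ other than $F$, and we write $x_C=\bar x|_C\in H^*(C)[u]$. Note that if $x$ has odd degree and $x_C\neq0$, then $\dim C>0$.

Let $\nu$ be the normal bundle of $N$ in $Q$, and put $z=p_1(\nu|_F)\in A^4$. The circle $S$ acts trivially on $\nu|_F$, which is the normal bundle of $F$ in $N'$. Therefore $\bar z$ is the equivariant Pontryagin class $p_1^S(\nu)$.

\begin{lemma}\label{unit}
If $\dim C>0$, then the component of $z_C$ in $H^0(C)u^2$ is nonzero. In particular, $z_C$ is not a zero divisor in $H^*(C)[u]$.
\end{lemma}

\begin{proof}
This component is $u^2$ times the sum of the squares of the weights of $S$ on $\nu|_C$. If it vanishes, then $S$ acts trivially on $\nu|_C$, and the component $C'$ of $Q^S$ containing $C$ has dimension $\dim C+2b$. Then
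\[\dim C'+\dim N'-\dim Q=\dim C+2b-2a\geq2,\]
so $C'$ meets $N'$ by Theorem \ref{conn}(2). Both are components of $Q^S$, so they are equal. This gives $C\subseteq N\cap N'=F$, a contradiction. The last claim follows by looking at the term of lowest degree in $H^*(C)$ of a product.
\end{proof}

\begin{lemma}\label{periodic}
We have $f=4\ell+6$ for some $\ell\geq0$. Moreover $A^3\neq0$, $A^{f-3}=z^\ell A^3$, and $z^{\ell+1}\neq0$.
\end{lemma}

\begin{proof}
Let $x\in A^i$ be nonzero with $i$ odd, and choose $y\in A^{f-i}$ with $xy\neq0$. Both degrees lie between $3$ and $f-3$. Lemma \ref{other}, applied to $\bar x\bar y$, gives a component $C$ with $x_C\neq0$. By Lemma \ref{unit}, $\bar z\bar x\neq0$. If $i\leq f-5$, it follows from \eqref{range} that $zx\neq0$.

So multiplication by $z$ is injective from $A^i$ to $A^{i+4}$ for all odd $i$ with $1\leq i\leq f-5$. Poincar\'e duality identifies the transpose of this map with the one starting in degree $f-4-i$. Hence all these maps are bijective. Since $A^1=A^{f-1}=0$, we get $A^i=0$ whenever $i$ is congruent to $1$ or to $f-1$ modulo $4$. As $\bodd(F)\neq0$, this forces $f=4\ell+6$, $A^3\neq0$, and $A^{f-3}=z^\ell A^3$.

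Finally, we have found a component $C$ of positive dimension, so $\bar z^{\ell+1}\neq0$ by Lemma \ref{unit}. This class has degree $f-2$, and \eqref{range} gives $z^{\ell+1}\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{splitprop}(1)]
Choose $w\in A^2$ with $z^{\ell+1}w\neq0$. The class $w$ lifts to $H_T^*(F)$ by (E3). So does $z$, because $\nu|_F$ is a $T$-equivariant bundle. Now apply (E4).
\end{proof}

The next lemma locates the odd cohomology. The comparison of degrees in its proof follows \cite{NW} (see also the $b_3$ lemma in \cite{KWW}).

\begin{lemma}\label{surface}
Suppose $f\geq8$. For every nonzero $x\in A^3$, there is a two-dimensional component $C$, fixed pointwise by $T$, such that $x_C\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{periodic}, there is $y\in A^3$ with $xyz^\ell\neq0$. We first claim that $xy\in zA^2$. By Poincar\'e duality, it suffices to show that $txy=0$ for every $t\in A^{f-6}$ with $zt=0$. For such $t$, we have $\bar z\bar t=0$ by \eqref{range}, so $t_C=0$ whenever $\dim C>0$. Thus $t_Cx_Cy_C=0$ for all $C$, and Lemma \ref{other} gives $txy=0$.

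Write $xy=zw$ with $w\in A^2$. Since $6\leq f-2$, we have $\bar x\bar y=\bar z\bar w$. Applying Lemma \ref{other} to $\bar x\bar y\bar z^\ell$, we find a component $C$, necessarily of positive dimension, with
\[z_Cw_C=x_Cy_C\neq0.\]
The classes $x_C$ and $y_C$ lie in $H^3(C)\oplus H^1(C)u$, so their product has no component in $H^0(C)u^3$. By Lemma \ref{unit}, $w_C$ has no component in $H^0(C)u$. Hence $w_C$ is a nonzero element of $H^2(C)$, and $z_Cw_C$ has a nonzero component in $H^2(C)u^2$. Comparing with $x_Cy_C$, we see that $H^1(C)\neq0$. Therefore $C$ is an orientable surface of positive genus.

The class $w_C\in H^2(C)$ is the restriction of a class in $H^2(N)$, so it lifts to $H^2_T(C)$ by (E3) applied to $N$. By (E4), $T$ has a fixed point in $C$. If $T$ acted nontrivially on $C$, its fixed points would be isolated and $\chi(C)$ would be positive. So $T$ fixes $C$ pointwise.
\end{proof}

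\begin{proof}[Proof of Proposition \ref{splitprop}(2)]
Suppose that $f\geq8$ and that $T$ acts nontrivially on $F$. We will contradict Lemma \ref{surface}.

Let $X_0\in\ft$ generate $S$. We compute $H_S^*$ in the Cartan model, using $T$-invariant forms and the differential $d-u\,\iota_{X_0}$. For $X\in\ft$, contraction with the action field of $X$ anticommutes with this differential. It induces a derivation $\iota_X$ of degree $-1$ on $H_S^*$ which commutes with restriction to $T$-invariant submanifolds. This derivation preserves $A\subseteq H_S^*(F)$, and it vanishes on $H_S^*(C)$ if $T$ fixes $C$ pointwise.

We claim that $\iota_X$ vanishes on $A^3$. Let $t\in A^{f-2}$, and use Lemma \ref{periodic} to write $\iota_Xt=z^\ell y$ with $y\in A^3$. By \eqref{range}, $\iota_X\bar t=\bar z^\ell\bar y$. So $z_C^\ell y_C=0$ for every $C$ fixed by $T$, and Lemmas \ref{unit} and \ref{surface} imply $y=0$. Thus $\iota_X$ vanishes on $A^{f-2}$. For $x\in A^3$ and $t\in A^{f-2}$, the product $xt$ vanishes for degree reasons, so $0=\iota_X(xt)=(\iota_Xx)\,t$. The claim follows by Poincar\'e duality.

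Now fix a nonzero $x\in A^3$, and let $C$ be as in Lemma \ref{surface}. Represent $\bar x$ by $\omega+u\theta$, where $\omega$ is a closed invariant $3$-form on $N$ and $d\theta=\iota_{X_0}\omega$. Since $C$ is a surface, $x_C=u[\theta|_C]$. By the claim and the injectivity of $H^2(N)\to H^2(F)$, the form $\iota_X\omega$ is exact for every $X\in\ft$. Hence we can choose $1$-forms $\theta_X$ on $N$, depending linearly on $X$, such that
\[d\theta_X=\iota_X\omega\qquad\text{and}\qquad\theta_{X_0}=\theta.\]
Since $T$ fixes $C$, the pullback of $\theta_X$ to $C$ is closed. This defines a linear map
\[L:\ft\to H^1(C),\qquad L(X)=[\theta_X|_C].\]

Let $\gamma\in\ft^*$ be a weight on the normal space of $C$ in $N$. Let $Y\supseteq C$ be the fixed-point component in $N$ of the subtorus with Lie algebra $\ker\gamma$. Then $\dim Y\geq4$, so $b_1(Y)=0$. For $X\in\ker\gamma$, the pullback of $\theta_X$ to $Y$ is closed and therefore exact. Hence $L$ vanishes on $\ker\gamma$.

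These weights span the annihilator of $\ft_N$, which has dimension at least two because $\ft_N\subsetneq\ft_F\subsetneq\ft$. So two of them are linearly independent, and their kernels span $\ft$. It follows that $L=0$. Thus $x_C=uL(X_0)=0$, a contradiction.
\end{proof}

\bigskip
\section{Existence of a fixed point}\label{SECfixed}

In place of Berger's theorem, we start from the following result.

\begin{theorem}[Mouill\'e \cite{Mouille}]\label{mouille}
If a torus of rank $r\geq3$ acts by isometries on a closed manifold with $\Ric_2>0$, then some subtorus of rank $r-2$ has a fixed point.
\end{theorem}

We improve its conclusion in even dimensions when $r=5$.

\begin{proposition}\label{fixedprop}
An effective action of $T=T^5$ on a closed, even-dimensional manifold with $\Ric_2>0$ has a fixed point.
\end{proposition}

Suppose not, and let $M$ be a counterexample of least dimension. A finite cover of $T$ acts on the universal cover of $M$, again without fixed points. After dividing by the kernel of this action, we may assume that $M$ is simply connected. We first determine the strata of large depth and their weights.

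\begin{lemma}\label{nofinite}
Every finite isotropy group is trivial.
\end{lemma}

\begin{proof}
Suppose $q\in M$ has finite isotropy group containing $g\neq1$. Let $P$ be the component of $M^g$ through $q$. It has positive, even codimension because $g$ preserves orientation. It is $T$-invariant and contains a five-dimensional orbit. So $P$ has $\Ric_2>0$, and the quotient of $T$ by a finite group acts effectively on $P$ without fixed points. This contradicts minimality.
\end{proof}

By Proposition \ref{splitprop}(1) and our assumption,
\begin{equation}\label{nosplit}
\text{no stratum of dimension at least four is split.}
\end{equation}
There is also no stratum of dimension zero. By \eqref{SG}, all strata of depth at least three are therefore surfaces. A stratum of depth at least four would lie in a stratum of depth three and dimension at least four, so it cannot exist. Hence all isotropy groups have dimension at most three, and each stratum of depth three is a single two-dimensional orbit. We call these strata \emph{vertices}. Theorem \ref{mouille} shows that there is at least one.

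An \emph{edge} is a stratum of depth two which contains a vertex. The edges through a vertex $V$ correspond to the directions of $V$. Define the \emph{multiplicity} $m(E)$ of an edge by $\dim E=2m(E)+2$. If $m(E)=1$, then $E$ is an orientable $4$-manifold with $b_1=0$, so $\chi(E)>0$ and $T$ has a fixed point. Thus
\begin{equation}\label{mult}
m(E)\geq2\quad\text{for every edge $E$.}
\end{equation}

\begin{lemma}\label{ordinary}
Let $E$ be an edge and $V\subseteq E$ a vertex. There is a stratum $Q\supseteq E$ of depth one which contains exactly two edges through $V$.
\end{lemma}

\begin{proof}
We use the reduction modulo two from \cite{KWW}. Take three linearly independent weights of $T_V\cong T^3$. A small normal vector at a point of $V$, with nonzero components in exactly these three weight spaces, exponentiates to a point with finite isotropy group. This group contains the common kernel of the three weights, which is therefore trivial by Lemma \ref{nofinite}. So any three independent weights form a basis of the weight lattice $\Z^3$.

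It follows that reduction modulo two maps the set of directions of $V$ injectively into the projective plane over $\mathbb{F}_2$. Moreover, three directions are coplanar if and only if their images are collinear. Consider the planes in $\ft_V^*$ spanned by the direction of $E$ and one further direction. There are two or three of them, and each contains at most three directions.

These planes correspond to the directions of the stratum $E$. If there were only two, then $E$ would be split, contrary to \eqref{nosplit}. So there are three. If each contained three directions, then all seven points of the finite plane would occur. No plane would then contain exactly two directions, contrary to \eqref{SG}. Hence one of the three planes, say $\Pi$, contains exactly two directions, and we take $Q=V(\Pi)$.
\end{proof}

Now choose an edge $E$ whose multiplicity $m$ is as small as possible. Fix a vertex $V\subseteq E$, let $Q$ be as in Lemma \ref{ordinary}, and let $N$ be the second edge of $Q$ through $V$. Then
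\[\dim Q=2+2m+2m(N),\qquad m(N)\geq m,\]
and $N$ has codimension $2m$ in $Q$. Let $\nu$ be the normal bundle of $N$ in $Q$.

\begin{lemma}\label{meets}
Every edge $Y\subseteq Q$ other than $N$ meets $N$ in exactly one vertex $W$, and $T_Y$ acts trivially on $\nu|_W$.
\end{lemma}

\begin{proof}
By the choice of $m$,
\[\dim Y+\dim N-\dim Q=2+2m(Y)-2m\geq2.\]
By Theorem \ref{conn}(2), $Y\cap N$ is nonempty and connected. Distinct strata with the same algebra are disjoint, so $\ft_Y\neq\ft_N$. Hence every point of $Y\cap N$ has isotropy algebra $\ft_Y+\ft_N$, of dimension three, and $Y\cap N$ is a vertex $W$. Along $W$ we have $TY\cap TN=TW$, so the displayed inequality shows that $TY+TN=TQ$. Thus $\nu|_W$ is a quotient of $TY|_W$, on which $T_Y$ acts trivially.
\end{proof}

A class $c\in H^2_T(Q)$ restricts on the orbit of a point $q$ to a linear form $c(q)$ on the isotropy algebra of $q$. If $P\subseteq Q$ is a stratum, then the restriction of $c(q)$ to $\ft_P$ is the same for all $q\in P$. We denote it by $c(P)\in\ft_P^*$.

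\begin{lemma}\label{class}
There is a class $c\in H^2_T(Q)$ such that $c(E)=0$, $c(V)\neq0$, and $c(W)=0$ for every vertex $W\subseteq E$ other than $V$.
\end{lemma}

\begin{proof}
Choose a circle in $T_N$ which is not contained in $T_Q$. Then $N$ is a component of its fixed-point set in $Q$. Give $\nu$ the $T$-invariant complex structure for which all weights of this circle are positive. By Theorem \ref{conn}(1), the inclusion $N\into Q$ is $h$-connected, where
\[h=\dim Q-4m+1=3+2(m(N)-m)\geq3.\]
By (E2), the equivariant Chern class $c_1^T(\nu)$ extends to a class $c\in H^2_T(Q)$.

For $q\in N$, the form $c(q)$ is the sum of the weights on $\nu_q$. Hence $c(N)\neq0$, and in particular $c(V)\neq0$. By Lemma \ref{meets}, $c(Y)=0$ for every other edge $Y\subseteq Q$, including $E$.

Let $W\subseteq E$ be a vertex other than $V$. Since $E\cap N=V$, it does not lie in $N$. The weights on the normal space of $W$ in $Q$ span a plane, so $W$ lies in two distinct edges $Y,Y'\subseteq Q$. Neither is $N$, and $\ft_Y+\ft_{Y'}=\ft_W$. Therefore $c(W)=0$.
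\end{proof}

\begin{proof}[Proof of Proposition \ref{fixedprop}]
Choose a three-dimensional subtorus $G\subseteq T$ whose Lie algebra $\fg$ is complementary to $\ft_E$. The action of $G$ on $E$ has finite isotropy groups, except along the vertices $W\subseteq E$, where the isotropy algebra is the line $\fg\cap\ft_W$. Choose a two-torus $H\subseteq G$ whose Lie algebra contains none of these finitely many lines. Then $O=E/H$ is a closed, oriented orbifold of dimension $2m$. The circle $G/H$ acts on $O$, and its fixed points are the images of the vertices.

The class $c$ from Lemma \ref{class} restricts to a class in $H^2_G(E)\cong H^2_{G/H}(O)$. Its value at the fixed point given by $W$ is the restriction of $c(W)$ to $\fg\cap\ft_W$. This is zero for $W\neq V$. It is nonzero for $W=V$, because $c(V)$ is nonzero, vanishes on $\ft_E$, and $\ft_V=\ft_E\oplus(\fg\cap\ft_V)$.

The localization formula holds for orbifolds, with each term divided by the order of the local group (see \cite{Meinrenken}). It expresses $\int_Oc$ as a sum with exactly one nonzero term. But $\int_Oc=0$, since $c$ has degree two and $\dim O\geq4$ by \eqref{mult}. This contradiction proves the proposition.
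\end{proof}

\bigskip
\section{Proof of Theorem \ref{main}}\label{SECmain}

The fixed-point set of $T=T^5$ is nonempty by Proposition \ref{fixedprop}. The action lifts to the orientation cover, and the Euler characteristic is multiplicative under finite covers. So we may assume that $M$ is orientable.

Suppose that a component $F_0$ of $M^T$ has $\bodd(F_0)\neq0$. Choose strata
\[F_0\subsetneq F_1\subsetneq F_2\]
of depths five, four and three. By (E1), $\bodd(F_1)$ and $\bodd(F_2)$ are nonzero. Since $\dim F_0\geq2$, we have $\dim F_1\geq4$ and hence $b_1(F_1)=0$. By Poincar\'e duality, $\dim F_1\geq6$, and so $\dim F_2\geq8$. Now $F_2$ is split by \eqref{SG}, and $T$ acts nontrivially on it. This contradicts Proposition \ref{splitprop}(2).

Hence every component of $M^T$ has vanishing odd Betti numbers, and $\chi(M)=\chi(M^T)>0$.\qed

\bigskip
\section{Proof of Theorem \ref{ranktwo}}\label{SECtwo}

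In this section the sectional curvature is positive, so surfaces also have $b_1=0$. In particular, an orientable, even-dimensional, totally geodesic submanifold with $\bodd\neq0$ has dimension at least six. We use the following part of \cite[Theorem E]{NW}.

\begin{theorem}[Nienhaus--Wulle]\label{NWthm}
Let $T^2$ act effectively on a closed, oriented, even-dimensional manifold with positive sectional curvature. If the weights at a fixed-point component $F$ lie on two lines, then $\bodd(F)=0$.
\end{theorem}

The next lemma is a variant of the $b_3$ lemma of \cite{KWW}.

\begin{lemma}\label{codimfour}
Let a circle $S$ act nontrivially on a closed, oriented, even-dimensional manifold $N$ with positive sectional curvature. If a component $F^f$ of $N^S$ has codimension at most four, then $\bodd(F)=0$.
\end{lemma}

\begin{proof}
Otherwise there are classes $x,y\in H^*(F)$ of odd degree with $0\neq xy\in H^f(F)$. Both degrees are at most $f-3$. By Theorem \ref{conn}(1), the inclusion $F\into N$ is $(f-2)$-connected, so $x$ and $y$ lift to $H_S^*(N)$. By Lemma \ref{other}, the lift of $x$ is nonzero on another component $C$. Then $\bodd(C)\neq0$, so $\dim C\geq6$ and $\dim C+f>\dim N$. By Theorem \ref{conn}(2), $C$ meets $F$, a contradiction.
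\end{proof}

Now let $F$ be as in Theorem \ref{ranktwo}. We regard the weights at $F$ as elements of $\Z^2$, defined up to sign. As in \cite{KWW}, we first remove the finite isotropy near $F$. Choose weights $\alpha$ and $\beta$ for which $|\det(\alpha,\beta)|$ is maximal. Their common kernel $\Gamma\subseteq T^2$ is finite. Let $P$ be the component of $M^\Gamma$ containing $F$. The torus $T^2/\Gamma$ acts effectively on $P$, and the weights on the normal space of $F$ in $P$ are the weights at $F$ which lie in $\Z\alpha+\Z\beta$. In particular, $P$ has even dimension. We may assume that $P$ is orientable, since $F$ lifts to a fixed-point component of the orientation cover with the same weights.

By maximality, a weight $i\alpha+j\beta$ satisfies $|i|,|j|\leq1$, and $\alpha+\beta$ and $\alpha-\beta$ are not both weights. After changing the sign of $\beta$ if necessary, the only possible weights in $P$ are $\alpha$, $\beta$ and $\alpha+\beta$. All three occur by Theorem \ref{NWthm}. Each determines a stratum of $P$ on which a circle acts with $F$ as a fixed-point component, and the codimension of $F$ in this stratum is twice the multiplicity of the weight. By Lemma \ref{codimfour}, each multiplicity is at least three. This proves the first statement.

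It follows that $\dim M\geq\dim F+18\geq24$. So if $\dim M\leq22$, then all fixed-point components have $\bodd=0$. The fixed-point set is nonempty by Berger's theorem \cite{Berger}, and hence $\chi(M)>0$. The non-orientable case follows by passing to the orientation cover.\qed

\bigskip
\section{A corollary and an open case}\label{SEClast}

The largest compact, connected Lie group of rank at most four is $F_4$, which has dimension $52$. Theorem \ref{main} therefore gives the following.

\begin{corollary}
Let $M^n$ be a closed, even-dimensional Riemannian manifold with $\Ric_2>0$. If $\dim\Isom(M)>52$, and in particular if $\dim M/\Isom(M)<n-52$, then $\chi(M)>0$.
\end{corollary}

We close with the case that we have left open.

\begin{question}
Does a closed, even-dimensional manifold with positive sectional curvature and an effective isometric $T^2$-action always have positive Euler characteristic?
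\end{question}

The following action shows where the argument for Theorem \ref{ranktwo} stops. Let $\alpha,\beta$ be a basis of the weight lattice of $T^2$, and let $\C_\gamma$ denote the representation with weight $\gamma$. Consider the product of unit spheres
\[M^{24}=S\big(\R^4\oplus\C_\alpha\oplus\C_\beta\oplus\C_{\alpha+\beta}^2\big)\times S\big(\R^4\oplus\C_\alpha^2\oplus\C_\beta^2\oplus\C_{\alpha+\beta}\big)=S^{11}\times S^{13}.\]
The fixed-point sets of the nontrivial closed subgroups of $T^2$ are three copies of $S^5\times S^7$ and their common intersection $S^3\times S^3$. All inclusions among these manifolds and $M$ are $2$-connected, and Theorem \ref{conn} with $k=1$ demands no more than this. Yet $\chi(M)=0$. We do not know whether this action preserves a metric of positive sectional curvature. A positive answer to the question would have to exclude it, and the connectedness theorem for fixed-point components does not.

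\end{document}
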